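\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\newcommand{\EP}{Erd\H{o}s-P\'osa}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\core}{V^{*}}

\begin{document}

\title[A universality theorem for \EP{} properties of cycle lengths]{A universality theorem for \EP{} properties of cycles with prescribed lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \EP{} duality between packing and hitting cycles fails for many types of constrained cycles, but it is often restored if each vertex may be used twice. Gollin, Hendrey, Kwon, Oum, and Yoo conjectured that, for cycles with values in any subset of an abelian group, congestion two suffices whenever some bounded congestion does. We disprove this by showing that cycle lengths are universal. For every hereditary class of finite hypergraphs there is a set $L$ of positive integers such that, for every $s\geq 2$, the cycles with length in $L$ have the $1/s$-integral \EP{} property if and only if the hypergraph class has it. The same holds for the fractional property. Consequently, every integer $s\geq 3$ is the least sufficient congestion for some set of lengths, the fractional property implies no bound on the congestion, and half-integral \EP{} functions for cycle lengths can grow arbitrarily fast. All the negative statements are witnessed by planar graphs.
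\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theorem of Erd\H{o}s and P\'osa~\cite{EP} from 1965 bounds the number of vertices needed to hit all cycles of a graph in terms of the maximum number of disjoint cycles. There is no such bound for odd cycles, but Reed~\cite{Reed} proved that there is one if every vertex may be used by two of the packed cycles. The same relaxation works for minors and topological minors~\cite{Liu} and for non-zero cycles in group-labelled graphs~\cite{HJW,TY}. Gollin, Hendrey, Kawarabayashi, Kwon, and Oum~\cite{GHKKO} showed that it works for cycles whose values avoid finitely many elements in each of finitely many abelian groups. Gollin, Hendrey, Kwon, Oum, and Yoo~\cite{GHKOY} then determined when the relaxation is necessary in that setting.

The latter authors also asked what happens for an arbitrary set of allowed lengths or group values. They conjectured that the number two is never too small: if a duality holds when each vertex may be used a bounded number of times, then it holds when each vertex may be used twice~\cite[Section~8.7]{GHKOY}.

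For a set $L$ of positive integers, an \emph{$L$-cycle} is a cycle whose length is in $L$. We say that $L$-cycles have the \emph{$1/s$-integral \EP{} property} if there is a function $f$ such that, for all $k$, every graph has $k$ distinct $L$-cycles using each vertex at most $s$ times, or a set of at most $f(k)$ vertices hitting all $L$-cycles. As a consequence of our main result, these properties form a strict hierarchy.

\begin{theorem}\label{thm:hierarchy}
For every integer $s\geq 2$ there is a set $L$ of positive integers such that $L$-cycles have the $1/(s+1)$-integral \EP{} property, but do not have the $1/s$-integral \EP{} property, even in planar graphs.
\end{theorem}

The proof applies to graphs with arbitrary integer edge labels, so the case $s=2$ refutes the conjecture for the group $\Z$.

\subsection*{The universality theorem}
A \emph{hypergraph} is a finite family $\cE=(E_i\colon i\in[n])$ of nonempty finite sets, where $[n]=\{1,\dots,n\}$. The elements of these sets are its \emph{points}. Let $\tau(\cE)$ be the least number of points hitting all members. Let $\nu_s(\cE)$ be the largest size of a subfamily that uses each point at most $s$ times, and let $\nu^*(\cE)$ be the fractional packing number.

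A class of hypergraphs is \emph{hereditary} if it is closed under taking subfamilies. It has the \emph{$1/s$-integral \EP{} property} if for every $k$, the parameter $\tau$ is bounded on its members with $\nu_s<k$. The \emph{fractional} property is defined in the same way using $\nu^*$. We apply these notions to families of cycles by passing to their vertex sets.

\begin{theorem}\label{thm:universal}
For every hereditary class $\cK$ of hypergraphs there is a set $L$ of positive integers such that for every $s\geq 2$, the following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\cK$ has the $1/s$-integral \EP{} property.
\item $L$-cycles have the $1/s$-integral \EP{} property.
\item $L$-cycles in planar graphs have the $1/s$-integral \EP{} property.
\end{enumerate}
The same three statements are equivalent for the fractional property. Moreover, for each $\cE\in\cK$ there is a planar graph whose $L$-cycles satisfy $\tau\geq\tau(\cE)/2$ and $\nu_s=\nu_s(\cE)$ for all $s\geq2$.
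\end{theorem}

Thus, at congestion at least two, classifying the sets of lengths that admit a duality includes classifying all hereditary classes of set systems that admit one.

\subsection*{Further corollaries}
The hierarchy in Theorem~\ref{thm:hierarchy} does not exhaust the fractional property.

\begin{corollary}\label{cor:fractional}
There is a set $L$ such that $L$-cycles have the fractional \EP{} property, but for no $s$ do they have the $1/s$-integral \EP{} property, even in planar graphs.
\end{corollary}

When a half-integral duality does hold, there is no general bound on its function.

\begin{corollary}\label{cor:growth}
For every function $g\colon\mathbb N\to\mathbb N$ there is a set $L$ such that $L$-cycles have the half-integral \EP{} property, but for each $k\geq 6$ some planar graph has neither a half-integral packing of $k$ $L$-cycles nor a set of at most $g(k)$ vertices hitting all $L$-cycles.
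\end{corollary}

\subsection*{Related work}
It is not hard to realise a given hypergraph by constrained cycles in one particular graph. Generic labels are used in~\cite[Section~8.6]{GHKOY} to single out a prescribed family of cycles, and we borrow this idea. As noted there, it shows that the conjecture fails if one may restrict the class of labelled graphs. Gorsky, Hendrey, and Huynh~\cite{GHH} proved that every infinite set of lengths of lower density zero fails all the $1/s$-integral properties in planar graphs. Chen~\cite{Chen} realised all clutters by odd cycles whose vertex sets induce subgraphs of large chromatic number, and deduced that these cycles also fail all such properties.

In each of those results, the duality over all graphs fails at every congestion. The substance of Theorem~\ref{thm:universal} is the implication from (i) to (ii), which says that the lengths used to realise $\cK$ create no further obstruction in any graph. The set $L$ and its complement are both infinite, so this does not follow from~\cite{GHKKO,GHKOY}, although the main theorem of~\cite{GHKKO} is one of our tools. Theorem~\ref{thm:universal} makes no assertion about the integral case $s=1$.

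\subsection*{Overview}
Section~\ref{sec:prelim} fixes terminology. In Section~\ref{sec:main} we construct $L$, state the main theorem for labelled graphs, and sketch its proof. Section~\ref{sec:tools} collects known tools. Section~\ref{sec:plugs} shows how to attach many local structures to one wall, and Section~\ref{sec:binary} studies weightings that take only two values on cycles. We prove the main theorem in Section~\ref{sec:proof} and derive the results above in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and, except for torsos, simple. Disjoint means vertex-disjoint. For a vertex set $Q$, we write $N(Q)$ for its set of neighbours outside $Q$ and $\delta(Q)$ for the set of edges with exactly one end in $Q$. A \emph{$Q$-path} is a nontrivial path that meets $Q$ exactly in its ends. A \emph{$\Gamma$-labelling} assigns an element of an abelian group $\Gamma$ to each edge, and the \emph{value} of a subgraph is the sum of its labels. A set of cycles is a \emph{half-integral packing} if no vertex lies in three of them.

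\subsection{Walls and rank}
We use the usual walls, with rows and columns as in~\cite{GHKOY}. The vertices of degree three in a wall are its \emph{branch vertices}. Every vertex lies in at most one row and at most one column.

Throughout, $H$ is a connected graph containing a wall $W_0$ of order $\theta$. In every statement about $H$, we assume that $\theta$ is sufficiently large in terms of the other parameters, including the sizes of deleted sets. A quantity is \emph{bounded} if it has an upper bound that depends neither on $H$ nor on $\theta$.

For a vertex set $X$ with $|X|<\theta$, let $\beta(X)$ be the vertex set of the component of $H-X$ containing the rows and columns of $W_0$ that avoid $X$. At most $2|X|^2$ branch vertices of $W_0$ lie outside $\beta(X)$. Hence any wall $W\subseteq W_0$ that is large in terms of $|X|$ defines the same set $\beta(X)$. The graph $H_X:=H[\beta(X)]$ contains a large subwall of $W_0$, so our definitions and lemmas apply to it, with $\beta(X\cup Y)$ in place of $\beta(Y)$.

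We say that $X$ \emph{shields} a vertex set or subgraph $D$ if $D$ is disjoint from $\beta(X)$. The \emph{rank} of $D$ is the least size of a set shielding it, or $\infty$ if there is none. A union of boundedly many sets of bounded rank has rank at most the sum of their ranks.

\subsection{The core and the torso}
The \emph{core} $\core$ of $H$ is the set of vertices $v$ such that $v\in\beta(S)$ whenever $|S|\leq2$ and $v\notin S$. It contains all branch vertices of $W_0$ away from the boundary. The components of $H-\core$ are the \emph{pockets}, and the $\core$-paths are the \emph{links}. The \emph{torso} $J$ is the multigraph on $\core$ whose edges are the links.

\begin{lemma}\label{lem:torso}
Every pocket has at most two neighbours, and $J$ is $3$-connected.
\end{lemma}
\begin{proof}
A pocket with three neighbours contains a vertex with a $3$-fan to them, and such a vertex belongs to the core. If $S\subseteq\core$ and $|S|\leq 2$, then any two other core vertices are connected in $H-S$, and hence in $J-S$.
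\end{proof}

In particular, links with different pairs of ends are internally disjoint. We may therefore identify the paths of $J$ with the paths of $H$ that have both ends in $\core$. Likewise, the cycles of $J$ of length at least three are the cycles of $H$ with at least three core vertices. We call them \emph{core cycles}.

Given $X$, replace each vertex of $X\setminus\core$ by the neighbours of its pocket. The resulting set $X'\subseteq\core$ satisfies $|X'|\leq 2|X|$ and $\beta(X')\subseteq\beta(X)$. We call this \emph{moving $X$ into the core}.

Write $\core_X$ for the core of $H_X$. If $\beta(X')\subseteq\beta(X)$, then $\core_{X'}\subseteq\core_X$.

\begin{lemma}\label{lem:rank}
A path or cycle with at most $j$ vertices in $\core_X$ has rank at most $3(|X|+j)+2$.
\end{lemma}
\begin{proof}
Deleting its vertices in $X\cup\core_X$ leaves at most $|X|+j+1$ components. Each lies outside $\beta(X)$ or in a pocket of $H_X$. So it is shielded by $X$, its vertices in $\core_X$, and the neighbours in $H_X$ of these pockets.
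\end{proof}

\subsection{Weightings}
A \emph{weighting} of $H$ is a function $h$ from the links to $\Z_7$ or to $\mathbb Q$. It extends additively to subgraphs of $J$, and so it induces a weighting of each $H_X$. We say that $X$ \emph{kills} $h$ if the induced weighting is zero. A core cycle $C$ is \emph{$h$-bad} if $h(C)\notin\{0,2\}$, and $h$ is \emph{binary} if there is no $h$-bad cycle.

Call a path $P$ of $J$ a \emph{side} if it is one of three internally disjoint paths with the same ends, any two of which form a core cycle. If $C_1,C_2$ are the two cycles containing $P$ and $C_3$ is the third, then
\begin{equation}\label{eq:theta}
2h(P)=h(C_1)+h(C_2)-h(C_3).
\end{equation}
Thus a binary weighting takes values in $\{-1,0,1,2\}$ on sides. By Lemma~\ref{lem:torso}, every link is a side. In particular, a weighting that vanishes on all core cycles is zero.

\section{The main theorem}\label{sec:main}

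\subsection{Hosts}
We represent a hypergraph $\cE=(E_i\colon i\in[n])$ with $n\geq1$ by $n$ cycles in a planar graph; see Figure~\ref{fig:host}.

First we define a cyclic sequence of \emph{slots}, each with an \emph{owner} in $[n]$. For each $i\in[n]$ and each point $\xi\in E_i$ there is a \emph{special slot} $(\xi,i)$, owned by $i$. Order the special slots cyclically so that those with the same point are consecutive. Then, after each special slot, insert a \emph{barrier}: a sequence of $n$ slots owned by $1,\dots,n$ in this order.

Each slot $\sigma$ has two vertices $\sigma_j^-,\sigma_j^+$ of \emph{height} $j$ for each $j\in[n]$, and a \emph{tip} of height $0$. The tip of $(\xi,i)$ is $\xi$, and all the other vertices are distinct. If $i$ owns $\sigma$, then the \emph{spike} of $\sigma$ is the path through $\sigma_i^-,\dots,\sigma_1^-$, the tip, and $\sigma_1^+,\dots,\sigma_i^+$.

The cycle $F_i$ visits the slots in order. In a slot $\sigma$ it goes from $\sigma_i^-$ to $\sigma_i^+$, along the spike if $i$ owns $\sigma$ and along a single edge otherwise. It then takes one edge to the next slot. The \emph{host} of $\cE$ is $G:=F_1\cup\dots\cup F_n$.

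\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.5,thick]
\coordinate (xi) at (6.25,2);
\draw[blue] (0.5,-1) node[left]{$F_1$}--(1,-1)--(1.25,0)--(1.5,-1)--(5,-1)--(5.25,0)--(5.5,-1)--(9,-1);
\draw[red] (0.5,-2) node[left]{$F_2$}--(2,-2)--(2,-1)--(2.25,0)--(2.5,-1)--(2.5,-2)--(4,-2)--(4,1)--(xi)--(4.5,0.4)--(4.5,-2)--(6,-2)--(6,-1)--(6.25,0)--(6.5,-1)--(6.5,-2)--(9,-2);
\draw (0.5,-3) node[left]{$F_3$}--(3,-3)--(3,-1)--(3.25,0)--(3.5,-1)--(3.5,-3)--(7,-3)--(7,-1)--(7.25,0)--(7.5,-1)--(7.5,-3)--(8,-3)--(8,0.4)--(xi)--(8.5,1)--(8.5,-3)--(9,-3);
\node[circle,fill,inner sep=1.5pt,label=above:{$\xi$}] at (xi) {};
\node at (2.25,-3.9) {\small barrier};
\node at (4.25,-3.9) {\small $(\xi,2)$};
\node at (6.25,-3.9) {\small barrier};
\node at (8.25,-3.9) {\small $(\xi,3)$};
\end{tikzpicture}
\caption{Part of a host with $n=3$ and $\xi\in E_2\cap E_3$. Heights increase downwards.}
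\label{fig:host}
\end{figure}

The host is planar: without its tips it is a subgraph of a cylindrical grid, and the tips can be added in the outer face. The cycles $F_i$ are edge-disjoint, and any two of them meet. A point $\xi$ lies on $F_i$ exactly when $\xi\in E_i$, and every other vertex lies on at most two of these cycles.

Let $K\subseteq E(G)$. A \emph{$K$-component} is the vertex set of a component of $(V(G),K)$. An index $j$ is a \emph{fence} for $K$ if $F_j$ contains no end of an edge of $K$. The next two lemmas describe how fences confine $K$-components.

\begin{lemma}\label{lem:fence}
Let $\Phi$ be a nonempty set of fences for $K$ and let $Q$ be a $K$-component. Call an index $i$ \emph{inner} if $\min\Phi<i<\max\Phi$, and call the maximal intervals of $[n]\setminus\Phi$ \emph{gaps}.
\begin{enumerate}[label=(\alph*)]
\item If $Q$ contains a point $\xi$ and meets $F_i$ for an inner $i$, then $\xi\in E_i$ and $Q\cap V(F_i)$ lies in the spike of $(\xi,i)$.
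\item If $|Q|>1$ and $Q$ contains no point, then the inner indices $i$ for which $Q$ meets $F_i$ lie in at most two gaps.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $|Q|>1$, so that $Q$ avoids $F_j$ for all $j\in\Phi$. The heights in $Q$ therefore form an interval disjoint from $\Phi$. A vertex of $F_i$ has height at most $i$, so there is nothing to prove if these heights exceed $\max\Phi$. Otherwise let $j$ be the least member of $\Phi$ exceeding them. Then $Q$ avoids every barrier slot owned by a member of $\Phi$ that is at least $j$.

These slots cut the cyclic sequence into stretches of two kinds. A stretch of the first kind lies in a barrier, and its owners form a gap. A stretch of the second kind consists of one special slot and of barrier slots whose owners are greater than $\max\Phi$ or less than $j$. The component $Q$ can pass between stretches only through a point.

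In (a) we have $j=\min\Phi$, and $Q$ lies in the stretches containing the special slots with point $\xi$. It can meet $F_i$ only in a spike owned by $i$, and no barrier slot in these stretches has an inner owner.

In (b), $Q$ lies in one stretch. The indices $i<j$ for which $Q$ meets $F_i$ lie in the gap just before $j$. Any other inner index for which $Q$ meets $F_i$ owns a slot of the stretch, and all such indices lie in one gap.
\end{proof}

\begin{lemma}\label{lem:box}
Suppose that $a<i<j_0$, that $j,j_1,j_2$ lie strictly between $j_0$ and $j_4$, and that $a,j_0,j_1,j_2,j_4$ are fences for $K$. Let $\Sigma$ be an interval of slots whose ends $\sigma_1,\sigma_2$ are distinct barrier slots owned by $j_1,j_2$. Suppose that $\Sigma$ contains no slot owned by $j$, and at most one special slot, whose point is not in $E_j$. Then there is a set $Q\subseteq V(G)\setminus V(F_j)$ such that $\delta(Q)\cap K=\emptyset$ and $\delta(Q)\cap E(F_i)$ consists of the two edges of $F_i$ inside $\sigma_1$ and $\sigma_2$.
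\end{lemma}
\begin{proof}
Delete these two edges from $F_i$, and let $P$ be the resulting path that runs through $\Sigma$. It is disjoint from $F_j$. Let $Q$ be the union of the $K$-components meeting $P$. It suffices to show that each such component $R$ with $|R|>1$ avoids $F_j$ and meets $F_i$ only in $P$.

Unless it contains the point $\xi$ of a special slot in $\Sigma$, the fences $j_0,j_1,j_2$ confine $R$ to heights less than $j_0$ and to the slots strictly between $\sigma_1$ and $\sigma_2$. The assertion then follows. If $\xi\in R$, apply Lemma~\ref{lem:fence}(a) with $\Phi=\{a,j_4\}$. It shows that $R$ avoids $F_j$ and meets $F_i$ only in one spike of $F_i$. This spike meets $P$, so it is contained in $P$.
\end{proof}

\subsection{The allowable values}
Let $\cK$ be a hereditary class with a nonempty member. List its nonempty members up to isomorphism in an infinite sequence, allowing repetitions, and take disjoint hosts for them. Enumerate the edges of all these hosts as $x_0,x_1,\dots$. The \emph{code} of a subgraph $F$ of a host is $\sum_{x_t\in E(F)}7^t$. An integer is \emph{valid} if it is the code of a $2$-regular, possibly empty, subgraph of a single host. Define
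\[
A(\cK):=\{a\in\Z\colon a\text{ is not valid, or $a$ is the code of one of the cycles $F_i$ of a host}\}.
\]
A cycle in a $\Z$-labelled graph is \emph{allowable} if its value is in $A(\cK)$.

\begin{theorem}\label{thm:main}
Let $\nu$ be one of $\nu_2,\nu_3,\dots$ or $\nu^*$. Suppose that for every $k$, the parameter $\tau$ is bounded on the members of $\cK$ with $\nu<k$. Then for every $k$ there is $f(k)$ such that if the allowable cycles of a $\Z$-labelled graph satisfy $\nu<k$, then they satisfy $\tau\leq f(k)$.
\end{theorem}

\subsection{Proof sketch}
By induction on $k$, we may assume that $H$ has a large wall and that all allowable cycles have large rank. Validity is a conjunction of infinitely many conditions, each saying that some weighting is binary. We show that a failure of any one condition is witnessed behind a separator of bounded size, and that witnesses for different conditions can be completed to a half-integral packing through a common wall. After deleting boundedly many vertices, every core cycle $C$ then has an image $\phi(C)$, which is a $2$-regular subgraph of one fixed host.

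It remains to show that packings in the host can be pulled back to $H$. The difficulty is that $\phi$ need not come from an embedding. For example, a triangle can be simulated by a claw whose labels are suitable half-sums of the labels of the triangle. We use a parity invariant instead. It assigns to a vertex $v$ a connected part of the host that meets the image of every allowable cycle through $v$. The barriers guarantee that such a part exists, and that for well-separated indices it meets three of the $F_i$ only if they share a point. Finally, an exchange argument shows that a large packing in the hypergraph contains many well-separated indices.

\section{Borrowed tools}\label{sec:tools}

We use tangles as in~\cite{RST}. A tangle \emph{dominates} a wall of order $\theta$ if it contains every separation $(Y,Y')$ of order less than $\theta$ for which $Y'$ includes a row.

\begin{theorem}[Robertson, Seymour, and Thomas~\cite{RST}]\label{thm:wall}
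Every tangle whose order is sufficiently large in terms of $\theta$ dominates a wall of order $\theta$.
\end{theorem}

\begin{theorem}[Gollin et al.~{\cite[Theorem~1.1]{GHKKO}}]\label{thm:half}
Let a graph be labelled by each of $m$ abelian groups, and forbid at most $\omega$ values in each group. The cycles with no forbidden value contain a half-integral packing of size $k$, or have a hitting set of size bounded in terms of $m$, $\omega$, and $k$.
\end{theorem}

\begin{theorem}[Thomassen~\cite{Thomassen}]\label{thm:zero}
For every $w$, each sufficiently large $\Z_7$-labelled wall contains a wall of order $w$ in which every path between branch vertices has value zero.
\end{theorem}

Theorem~\ref{thm:zero} also follows from~\cite[Lemmas~5.1 and~8.1]{GHKKO}, by forbidding all of $\Z_7$.

Call a connected vertex set $R$ of $H$ \emph{$c$-small} if $|N(R)|\leq c$ and $R\neq\beta(N(R))$. The \emph{$c$-ball} of a vertex $v$ is the union of $\{v\}$ and the sets $R\cup N(R)$ over all $c$-small sets $R$ containing $v$. The next lemma is a form of the bound on important separators~\cite{Marx}; related arguments for tangles appear in~\cite{RS,MW}. We include the usual proof.

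\begin{lemma}\label{lem:ball}
The rank of a $c$-ball is bounded in terms of $c$.
\end{lemma}
\begin{proof}
Let $c\geq 1$. We show by downward induction on $j\leq c+1$ that a connected set $R_0$ lying in no $(j-1)$-small set lies in at most $c^{c+1-j}$ maximal $c$-small sets. The case $j=0$ proves the lemma, since the neighbourhoods of the maximal $c$-small sets containing $v$, together with $v$, shield its ball.

The case $j=c+1$ is trivial. For $j\leq c$ we may assume that there is a maximal $j$-small set $R_1\supseteq R_0$. Let $R\supseteq R_0$ be a maximal $c$-small set. We have $|N(R\cap R_1)|\geq j$, so $R\cup R_1$ is $c$-small by submodularity. Thus $R\supseteq R_1$. Either $R=R_1$ is the only choice, or $R$ contains $R_1\cup\{z\}$ for one of at most $c$ vertices $z\in N(R_1)$. No $j$-small set contains $R_1\cup\{z\}$, so induction applies.
\end{proof}

\section{Plugging into the wall}\label{sec:plugs}

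A \emph{plug} in $H$ is a nonempty vertex set $X$ with a function $\mu\colon X\to\{1,2,3\}$ satisfying the following condition: for each $S\subseteq\beta(X)$ with $|S|<\mu(X)$, the vertices of $X$ with no neighbour in $\beta(X\cup S)$ have total $\mu$-value at most $|S|$.

A set of \emph{legs} for the plug consists of $\mu(x)$ nontrivial paths starting at each $x\in X$. Apart from their first vertices, these paths must be disjoint and lie in $\beta(X)$. A \emph{handle} is a path in the union of $H-\beta(X)$ and the legs that joins the last vertices of two legs.

We will find plugs one after another, deleting vertices in between. The legs of a later plug must avoid everything deleted earlier. The following lemma makes this possible.

\begin{lemma}\label{lem:buffer}
For every nonempty vertex set $X$ and positive integer $m$ there is a set $Z$, of size bounded in terms of $|X|$ and $m$, with the following properties.
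\begin{enumerate}[label=(\alph*)]
\item $\beta(Z)\subseteq\beta(X)$, and each component of $H-\beta(Z)$ meets $X$.
\item Suppose that $|S|\leq m$ and that $x\in X$ has a neighbour in $\beta(X\cup(S\setminus\beta(Z)))$. Then some possibly trivial path from $x$, with all other vertices in $\beta(X)\setminus(\beta(Z)\cup S)$, ends in a vertex of $Z$ that has a neighbour in $\beta(Z\cup S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the union of $V(H)\setminus\beta(X)$ and the $(|X|+2m)$-balls of the vertices of $X$. It has bounded rank by Lemma~\ref{lem:ball}. Give cost $m+1$ to the vertices of $U$ and cost $1$ to the others, and let $Z$ be a cheapest set shielding $U$. By minimality, each component of $H-\beta(Z)$ meets $U$. Each component of $H[U]$ meets $X$, so (a) holds.

For (b), put $S_0:=S\setminus\beta(Z)$ and $S_1:=S\cap\beta(Z)$. Let $R$ be the set of ends of paths from $x$ whose other vertices are in $\beta(X)\setminus(\beta(Z)\cup S)$, and let $Z':=R\cap Z$. Suppose that no vertex of $Z'$ has a neighbour in $\beta(Z\cup S)$. Then $(Z\setminus Z')\cup S_1$ shields $U$, so $Z'$ costs at most $|S_1|\leq m$. Hence $|Z'|\leq m$ and $Z'\cap U=\emptyset$. In particular, $x\notin Z$.

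Let $R'$ be the component containing $x$ of $H-((X\cup S_0\cup Z')\setminus\{x\})$. Vertices of $R\setminus Z'$ have no neighbour in $\beta(Z)$, so $R'\cap\beta(X)\subseteq R$. Thus $R'$ avoids $\beta(Z)$ and is $(|X|+2m)$-small. It follows that $N(R')\subseteq U$. If $Z'$ were nonempty it would meet $N(R')$, so $Z'=\emptyset$. But then $R'$ contains $\beta(X\cup S_0)$ by the assumption on $x$, which is impossible for a small set.
\end{proof}

A \emph{$(c,\ell)$-chain} is obtained as follows. Start with $Z_0:=\emptyset$. For $i=1,\dots,\ell$, take a plug $(X_i,\mu_i)$ in $H_{Z_{i-1}}$ with $|X_i|\leq c$, and let $Z_i$ be given by Lemma~\ref{lem:buffer} for the set $Z_{i-1}\cup X_i$ in $H$ and $m=4c\ell$. Note that $Z_i$ does not depend on the later plugs.

\begin{lemma}\label{lem:link}
Consider a $(c,\ell)$-chain, and let $W\subseteq W_0$ be a wall in $H_{Z_\ell}$ whose order is large in terms of $c$ and $\ell$. For each $i$ we can choose legs for the $i$-th plug in $H_{Z_{i-1}}$, ending at branch vertices of $W$, so that the following hold.
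\begin{enumerate}[label=(\alph*)]
\item Handles of different plugs are disjoint.
\item If a set of disjoint handles is partitioned into nonempty classes, then each class can be completed to one cycle by paths in $W$. These cycles form a half-integral packing, and each contains at least three branch vertices of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define layers $\Lambda_i:=\beta(Z_{i-1}\cup X_i)\setminus\beta(Z_i)$ for $i\in[\ell]$, and $\Lambda_{\ell+1}:=\beta(Z_\ell)$. The layers and the sets $\beta(Z_{i-1})\setminus\beta(Z_{i-1}\cup X_i)$ together partition $V(H)$. Form a digraph on the union of the layers by allowing each edge of $H$ to be traversed in any direction that does not decrease the layer. For each $x\in X_i$ add $\mu_i(x)$ sources, with arcs to the neighbours of $x$ in $\beta(Z_{i-1}\cup X_i)$. Let $q\leq 3c\ell$ be the number of sources.

Let $S$ be a set of fewer than $q$ vertices of this digraph. We claim that some directed path avoiding $S$ goes from a source to $\beta(Z_\ell\cup S)$, where sources are ignored inside $\beta$. For some $i$, fewer than $\mu_i(X_i)$ vertices of $S$ lie in $\Lambda_i$ or among the sources of the $i$-th plug. By the plug condition, some $x\in X_i$ has a source outside $S$ and a neighbour in $\beta(Z_{i-1}\cup X_i\cup(S\cap\Lambda_i))$. Put $X_{\ell+1}:=\emptyset$, and apply Lemma~\ref{lem:buffer}(b) with $S\cup X_{i+1}$. It gives a path through $\Lambda_i\setminus S$ to a vertex of $Z_i$ with a neighbour in $\beta(Z_i\cup X_{i+1}\cup S)$. If $i<\ell$, this vertex satisfies the hypothesis of Lemma~\ref{lem:buffer}(b) at the next stage. Repeating the argument proves the claim.

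Take $q^3+1$ disjoint groups of $q$ consecutive columns of $W$, avoiding the outermost columns. The part of $W$ spanned by such a group below the first $q$ rows is a \emph{block}. By the claim and Menger's theorem, for each of the first $q$ blocks there are $q$ disjoint directed paths from the sources to that block. Stop each of these $q^2$ paths as soon as it has met $q$ blocks, if it ever does. Some block $W'$ is met by none of the shortened paths. Let $T$ be the set of the $q$ vertices at which its columns enter $W'$ from above.

Again let $|S|<q$. Call a block \emph{intact} if $S$ avoids it and its columns. Fewer than $q$ blocks are not intact. Hence one of the first $q$ blocks is intact, and one of the shortened paths for that block avoids $S$. This path meets an intact block, whether or not it was shortened. From that block we can go up a column, along one of the first $q$ rows, and down a column to $T$, avoiding $S$. By Menger's theorem there are therefore $q$ disjoint directed paths from the sources to $T$ that meet $W'$ only in $T$. These are the legs, and (a) holds.

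For (b), treat the classes in turn. While a class consists of at least two paths, choose two of its ends that belong to different paths and are consecutive in the left-to-right order of its ends. Join them through their two columns and the first row of $W'$, below the top row, that has not yet been used. When one path remains, join its ends in the same way. This produces one cycle for each class. Each row and each column of $W'$ is assigned to at most one class, so no vertex is used three times.
\end{proof}

\section{Lemmas for binary weightings}\label{sec:binary}

The first lemma says that a binary weighting is concentrated in one place. It is important that the set $Z$ does not depend on the weighting.

\begin{lemma}\label{lem:local}
Let $D\subseteq\core$ be a nonempty set of rank at most $r$. There is a set $Z\subseteq\core$, of size bounded in terms of $r$, that kills every binary weighting which is non-zero on a link with both ends in $D$. Moreover, each vertex of $Z$ is joined to $D$ by a path that $Z$ shields.
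\end{lemma}
\begin{proof}
By~\eqref{eq:theta}, applied in $H$ and in $H_Z$, it suffices to consider weightings with values in $\Z_7$. Let $\mu$ be $3$ on $D$ and $1$ elsewhere. Among the subsets of $\core$ that shield $D$, choose $X$ with $\mu(X)$ minimum. Then $\mu(X)\leq 6r$, and each component of $H-\beta(X)$ meets $D$.

We check that $(X,\mu)$ is a plug. Let $S\subseteq\beta(X)$ with $|S|<\mu(X)$, and let $X'$ consist of the vertices of $X$ with no neighbour in $\beta(X\cup S)$. Obtain $S'$ by replacing each non-core vertex of $S$ with one neighbour of its pocket in $\beta(X)$. A path between core vertices that avoids $S'$ also avoids $S$. So if such a path goes from $D$ to $\beta(X\cup S\cup S')$, then its last vertex in $X$ is not in $X'$. Thus $(X\setminus X')\cup S'$ shields $D$, and $\mu(X')\leq\mu(S')\leq|S|$.

Next we prove the following.
\begin{itemize}
\item[$(*)$] If a weighting $h$ is non-zero on a link with both ends in $D$, then for any legs ending in $\core$, some handle has non-zero weight.
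\end{itemize}
Suppose that all handles have weight zero. Let $c_x$ be the weight of one leg at $x\in X$. If $x\in D$, then the weights of any two of its three legs sum to zero, so $c_x=0$. Define $h'$ on $J-\beta(X)$ by adding to the weight of each link the values $c_x$ of its ends in $X$. Then $h'$ vanishes on all $X$-paths of $J-\beta(X)$, and it agrees with $h$ on links within $D$. We show that $h'=0$, a contradiction.

This is clear if $J-\beta(X)$ has no vertex outside $X$. Otherwise, adding edges of weight zero between all pairs in $X$ gives a $3$-connected multigraph, in which all paths with both ends in $X$ have weight zero. Join any cycle of length at least three to $X$ by three disjoint paths. They divide the cycle into arcs of weights $a,b,c$ with $a=b+c$, $b=a+c$, and $c=a+b$. Summing gives $a+b+c=0$. Now $h'=0$ by~\eqref{eq:theta}, and $(*)$ follows.

Start a $(6r,2)$-chain with the plug $(X,\mu)$. Let $h$ be binary and non-zero on a link within $D$, and suppose that $h$ is non-zero on a link of $H_{Z_1}$. The construction above, applied in $H_{Z_1}$ to the two ends of that link, gives a second plug. By Theorem~\ref{thm:zero} there is a large wall $W\subseteq W_0$ in $H_{Z_2}$ whose branch vertices are in $\core_{Z_2}$, and in which all paths between branch vertices have weight zero. Lemma~\ref{lem:link} and $(*)$ give disjoint handles of non-zero weights $a$ and $a'$, and hence core cycles of weights $a$, $a'$, and $a+a'$. These weights cannot all lie in $\{0,2\}$. Thus $Z_1$ kills $h$.

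By Lemma~\ref{lem:buffer}(a), each component of $H-\beta(Z_1)$ meets $X$ and hence $D$. We obtain $Z$ by moving $Z_1$ into the core.
\end{proof}

The next lemma will rule out carries between digits. Its proof uses Tutte's method of enlarging a bridge of a cycle~\cite{Tutte}.

\begin{lemma}\label{lem:lift}
Every binary weighting $h$ with values in $\Z_7$ is the reduction of an integer-valued binary weighting.
\end{lemma}
\begin{proof}
Let $g$ be the lift of $h$ with values in $\{-1,0,1,2\}$. To check a given core cycle we may keep just one link in each parallel class, so assume that $J$ is simple. Call a path $P$ \emph{tame} if $-1\leq g(P)\leq2$. The integers $-2,\dots,4$ are distinct modulo $7$. So by~\eqref{eq:theta}, a side that is the concatenation of two tame paths is tame.

Let $C$ be a cycle of $J$ and let $B$ be a component of $J-V(C)$. We show by downward induction on $|V(B)|$ that every arc of $C$ between two neighbours of $B$ is tame. All these arcs are sides, so it suffices to treat an arc $P$ between consecutive neighbours $a,b$ of $B$. We may assume that $P$ is not a single link. By $3$-connectivity, $B$ has a third neighbour, and there is a $V(C)$-path $R$ from an interior vertex $u$ of $P$ to a vertex $v$ outside $P$. It avoids $B$, since $u$ is not a neighbour of $B$.

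Let $C'$ consist of $R$ and the arc of $C$ from $u$ through $a$ to $v$. The component of $J-V(C')$ containing $B$ also contains $b$, and it has both $a$ and $u$ as neighbours. By induction, the part of $P$ from $a$ to $u$ is tame. By symmetry so is the part from $u$ to $b$, and therefore so is $P$.

Every non-spanning cycle $C$ is now the union of two tame arcs, so $-2\leq g(C)\leq4$ and hence $g(C)\in\{0,2\}$. A spanning cycle $C$ has a chord $e$, which yields non-spanning cycles $C_1,C_2$ with $g(C)=g(C_1)+g(C_2)-2g(e)$. This lies between $-4$ and $6$, and is congruent to $0$ or $2$, so it equals $0$ or $2$.
\end{proof}

Finally, the failure of a weighting to be binary is witnessed by a plug.

\begin{lemma}\label{lem:witness}
For every $\ell$ there is $c$ with the following property. Let $h$ be a weighting that is not binary. Suppose that every $h$-bad cycle has rank greater than $c$, and that there is no half-integral packing of $\ell$ such cycles. Then there is a plug $(X,\mu)$ with $|X|\leq c$ such that $X$ kills $h$ and, for any legs ending in $\core_X$, some set of disjoint handles has total weight outside $\{0,2\}$.
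\end{lemma}
\begin{proof}
Subdivide each edge of $J$ once, and apply Theorem~\ref{thm:half} with two labellings. The first records $h$ and has forbidden values $0$ and $2$. The second records length and has forbidden value $4$, which excludes pairs of parallel links. A half-integral packing in $J$ is one in $H$, so we obtain a bounded set hitting all $h$-bad cycles. After deleting it, $h$ is binary. By Lemma~\ref{lem:local} we can enlarge it to a set $X_0$ that kills $h$, with $|X_0|$ bounded in terms of $\ell$.

Let $C$ be $h$-bad. If $c$ is large, then $C$ has many vertices in $\core_{X_0}$ by Lemma~\ref{lem:rank}. Let $P$ be the union of the $\core_{X_0}$-paths in $C$ that meet $X_0$. Then $h(P)=h(C)$, and $P$ has bounded rank by Lemma~\ref{lem:rank}. Let $X$ be a smallest set shielding $X_0\cup V(P)$, and put $\mu:=1$. Minimality shows that $(X,\mu)$ is a plug, and $X$ kills $h$. We take $c\geq|X|$, so $C$ meets $\beta(X)$. In particular, $P$ is a union of disjoint paths. Let $Y$ be the set of their ends.

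Let $B:=H-\beta(X)-X_0-(V(P)\setminus Y)$. By Menger's theorem, take disjoint paths in $B$ from $Y$ to $X\cap V(B)$, and a set $S$ separating these two sets in $B$ that consists of one vertex from each path. From each $y\in Y\setminus S$, follow $C$ away from $P$ until reaching $S$ or another vertex of $Y$. These extensions stay in $B$, since they could leave it only through $X$. Together with $P$ they form a proper subgraph of $C$, and so a union of disjoint paths with ends in $S$. Continue from each of these ends to $X$ along its Menger path. Since $S$ is a separator, the paths remain disjoint.

Adding legs now gives disjoint handles containing $P$. The rest of these handles consists of paths in $H-X_0$ between vertices of $\core_{X_0}$, and such paths have weight zero. The total weight is therefore $h(P)=h(C)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove Theorem~\ref{thm:main} by induction on $k$. For a labelled graph, $\nu$ and $\tau$ refer to its allowable cycles. We may take $f(1)=0$. Let $k>1$, and suppose for a contradiction that there are graphs $H$ with labellings $\gamma$ such that $\nu(H)<k$ and $\tau(H)$ is arbitrarily large. In this section, bounds may depend on $k$, $\nu$, and $\cK$.

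Let $|X|<\tau(H)-2f(k-1)$. Some component $B$ of $H-X$ contains an allowable cycle. Every allowable cycle meets $B$: otherwise both $B$ and $H-V(B)$ would have $\nu<k-1$, giving $\tau(H)\leq|X|+2f(k-1)$. Orienting the separations of order less than $(\tau(H)-2f(k-1))/3$ towards these components gives a tangle. By Theorem~\ref{thm:wall} it dominates a wall $W_0$, whose order $\theta$ may be taken as large as we wish. We may assume that $H$ is connected, and we have the following property.
\begin{itemize}
\item[(P)] No allowable cycle has bounded rank, and no bounded set hits all allowable cycles.
\end{itemize}
This persists when $H$ is replaced by $H_X$ for a bounded set $X$. By Lemma~\ref{lem:rank}, each allowable cycle has many vertices in $\core_X$, and it is a core cycle of $H_X$ if it avoids $X$.

\subsection{Decoding the labels}

\begin{claim}\label{clm:decode}
After replacing $H$ by $H_Z$ for a bounded set $Z$, there are a host $G$ and integer-valued binary weightings $(g_x\colon x\in E(G))$ with the following property. The value of each core cycle $C$ is the code of a $2$-regular subgraph $\phi(C)$ of $G$, and $g_x(C)=2$ exactly when $x\in E(\phi(C))$.
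\end{claim}
\begin{proof}
Run the following test on $H$. Let $h_0:=2\gamma$. Suppose that $h_t$ is an integer-valued weighting with $h_t(C)=2\lfloor\gamma(C)/7^t\rfloor$ for all core cycles $C$. Modulo $7$, this is twice the $t$-th digit of $\gamma(C)$ in base $7$. If the reduction of $h_t$ is not binary, the test fails. Otherwise, let $g_{x_t}$ be its lift from Lemma~\ref{lem:lift}. Then each of these digits is $0$ or $1$ and equals $g_{x_t}(C)/2$, and we continue with $h_{t+1}:=(h_t-g_{x_t})/7$.

If this never fails, then the value of every core cycle is non-negative and has only the digits $0$ and $1$. We then test whether the following weightings are binary:
\begin{equation}\label{eq:vertex}
g_y:=\tfrac12\sum_{x\ni y}g_x\quad\text{for each vertex $y$ of a host,}
\end{equation}
and $g_x+g_{x'}$ for all edges $x,x'$ of different hosts. If they all are, then every core cycle has a valid value.

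Any failure yields a non-binary weighting all of whose bad cycles have invalid values, and so are allowable. There is no half-integral packing of $2k$ allowable cycles. Hence Lemma~\ref{lem:witness} gives a plug of size at most some $c=c(k)$. Use it to start a $(c,2k)$-chain, repeat the test in $H_{Z_1}$, and continue in this way.

Suppose that the test fails $2k$ times. Apply Lemma~\ref{lem:link} to a large wall in $H_{Z_{2k}}$ with branch vertices in $\core_{Z_{2k}}$. Each of the $2k$ weightings vanishes on the paths between these branch vertices. So the handles from Lemma~\ref{lem:witness} extend to a half-integral packing of $2k$ allowable cycles, a contradiction. We may therefore assume that $H$ passes the test.

Since $0$ is not allowable, some $g_x$ is non-zero on some link $e$. Let $G$ be the host containing $x$, and let $Z$ be given by Lemma~\ref{lem:local} for the ends of $e$. For an edge $x'$ of another host, one of $g_{x'}$ and $g_x+g_{x'}$ is non-zero on $e$. As $Z$ also kills $g_x$, it kills $g_{x'}$ in either case. Replace $H$ by $H_Z$.
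\end{proof}

Let $\cE=(E_i\colon i\in[n])$ be the hypergraph of $G$, and write $\cE[I]$ for its subfamily indexed by $I$. From now on we regard paths and cycles as subgraphs of the torso $J$. Each allowable cycle $C$ has $\phi(C)=F_i$ for some $i$, which we call its \emph{index}.

For $I\subseteq[n]$, let $\tau(I)$ be the least number of vertices hitting all allowable cycles with index in $I$. This function is monotone and subadditive, and $\tau([n])$ is not bounded. For $K\subseteq E(G)$, let $\tau(K)$ be its value on the set of indices that are not fences for $K$. For a subset or subgraph $D$ of $J$, let
\[
K(D):=\{x\in E(G)\colon g_x\text{ is non-zero on some link joining two vertices of }D\}.
\]

The weighting $g_y$ in~\eqref{eq:vertex} is binary, hence integer-valued, and $g_y(C)=2$ exactly when $y\in V(\phi(C))$. For $x\ni y$, the weighting $g_y-g_x$ is also binary. Let $c_0$ be the bound in Lemma~\ref{lem:local} for rank two. That lemma has two consequences.
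\begin{itemize}
\item[(L1)] For each $y\in V(G)$ there is a set $X_y\subseteq\core$ of size at most $c_0$ that kills $g_y$. By~\eqref{eq:theta} it also kills $g_x$ for all $x\ni y$. It hits every allowable cycle whose image contains $y$. In particular, $\tau(I)\leq c_0\tau(\cE[I])$ for all $I$.
\item[(L2)] If $D$ has bounded rank, then the set given for $D$ by Lemma~\ref{lem:local} hits every allowable cycle whose index is not a fence for $K(D)$. In particular, $\tau(K(D))$ is bounded.
\end{itemize}
To see (L2), let $y$ be an end of $x\in K(D)$. One of $g_y$ and $g_y-g_x$ is non-zero on a link within $D$, and $g_x$ is killed, so $g_y$ is killed.

\subsection{A parity invariant}
For $z\in V(G)\cup E(G)$, the weighting $g_z$ is even on every core cycle. Parallel links have weights of equal parity, since every link lies in a core cycle. So there is a function $p_z\colon\core\to\Z_2$ such that $g_z(P)\equiv p_z(u)+p_z(v)\pmod 2$ for each path $P$ from $u$ to $v$. We normalise it so that $p_y$, and $p_x$ for all $x\ni y$, vanish on $\core_{X_y}$. The requirements for the two ends $y,y'$ of an edge agree, because $\core_{X_y}$ and $\core_{X_{y'}}$ intersect.

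For $Q\subseteq V(G)$, put
\[
\pi_Q(v):=\sum_{y\in Q}p_y(v)+\sum_{x\in E(G[Q])}p_x(v)\in\Z_2 .
\]
For every path $P$ from $u$ to $v$, equation~\eqref{eq:vertex} gives
\begin{equation}\label{eq:flux}
\pi_Q(u)+\pi_Q(v)\equiv\sum_{y\in Q}g_y(P)-\sum_{x\in E(G[Q])}g_x(P)=\frac12\sum_{x\in\delta(Q)}g_x(P)\pmod 2.
\end{equation}

To relate $\pi_Q(v)$ to the cycles through $v$, we need an inequality. Let $v\in\core$, let $y\in V(G)$, and let $\cS$ be a set of at most two paths or cycles through $v$. Write $X:=X_y$. The components of $J-(X\cup\core_X)$ are \emph{pieces}; each has at most two neighbours in $\core_X$. A piece is \emph{marked} if it contains $v$, or is joined to $X$ by a link of a member of $\cS$. Let $X^+$ consist of $X$, the vertex $v$, and all neighbours of marked pieces. Then $|X^+|\leq 9c_0+3$. The vertices of $\core_{X^+}$ are \emph{remote} for $(v,y,\cS)$.

\begin{claim}\label{clm:nonneg}
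Let $x\ni y$. Let $P,P'$ be possibly trivial subpaths of members of $\cS$ that start at a common vertex of $\core_X\cup\{v\}$ and end at remote vertices. If $g_x$ vanishes on every link joining two common vertices of $P$ and $P'$, then $g_x(P)+g_x(P')\geq0$.
\end{claim}
\begin{proof}
Call a $\core_X$-path \emph{ordinary} if it avoids $X$ and the marked pieces. Ordinary paths have weight zero. Each is a single link or passes through a single piece, so ordinary paths with different pairs of ends are internally disjoint. Each of $P,P'$ consists of ordinary paths and of links incident with $X$ or with a marked piece.

Join the two remote ends by a path $R$ in $J-X^+$. It is a concatenation of ordinary paths. In the closed walk formed by $P$, $R$, and $P'$, replace ordinary paths so that those with the same ends coincide, and cancel repeated ones in pairs. Any remaining pair of equal or parallel links has one link in $P$ and one in $P'$. Both have weight zero, and we cancel them too. What remains is a simple subgraph of $J$ with all degrees even, of weight $g_x(P)+g_x(P')$. It decomposes into core cycles, so its weight is non-negative.
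\end{proof}

For an oriented cycle $C$, write $C[v,u]$ for its arc from $v$ to $u$. Let $C$ be an oriented allowable cycle through $v$, and let $x\notin E(\phi(C))$. Choose an end $y$ of $x$, a set $\cS\ni C$, and a vertex $u$ of $C$ that is remote for $(v,y,\cS)$. Define
\[
\rho_x^v(C):=g_x(C[v,u]).
\]
This does not depend on the choices. Indeed, two vertices remote for the same data split $C$ into two arcs whose weights are non-negative by Claim~\ref{clm:nonneg} and sum to zero. And by (P), for any two choices of data some vertex of $C$ is remote for both.

Put $r:=27c_0+12$. A \emph{ray} at $v$ is a path starting at $v$ of rank $r$ or $r+1$. By Lemma~\ref{lem:rank}, a ray contains a remote vertex for every choice of data. Adding a link increases the rank by at most two. Thus an oriented allowable cycle $C$ through $v$ has a shortest forward ray $C^+$ and a shortest backward ray $C^-$ at $v$.

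For each core vertex $v$ on an allowable cycle, fix a ray $D_v$ at $v$ and put $K_v:=K(D_v)$. Then
\begin{equation}\label{eq:far}
x\notin K_v\quad\Longrightarrow\quad p_x(v)=0,\ \text{ and }\ \rho^v_x(C)=0\text{ whenever it is defined.}
\end{equation}
The first assertion holds because $D_v$ reaches a remote vertex. For the second, take $\cS=\{C,D_v\}$, and apply Claim~\ref{clm:nonneg} to an initial part of $D_v$ and each of the two arcs of $C$ between $v$ and a remote vertex.

Two oriented allowable cycles $C_1,C_2$ through $v$ \emph{agree} if $C_1^+$ and $C_2^-$ meet only in $v$, and $C_2^+$ and $C_1^-$ meet only in $v$.

\begin{claim}\label{clm:common}
Let $\mathcal C$ be a nonempty set of pairwise agreeing allowable cycles through $v$. If $\delta(Q)\cap K_v=\emptyset$ and $\pi_Q(v)=1$, then some vertex of $Q$ lies in $\phi(C)$ for all $C\in\mathcal C$.
\end{claim}
\begin{proof}
Suppose that $x$ is in neither $\phi(C_1)$ nor $\phi(C_2)$, where $C_1,C_2\in\mathcal C$ are distinct. Claim~\ref{clm:nonneg}, applied to initial parts of $C_1^+$ and $C_2^-$, gives $\rho_x^v(C_1)-\rho_x^v(C_2)\geq0$. By symmetry the two values are equal. Write $\rho_x$ for the common value of $\rho_x^v$ on the members of $\mathcal C$ for which it is defined.

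Suppose that each $y\in Q$ is avoided by $\phi(C)$ for some $C\in\mathcal C$. Following this cycle from $v$ to a vertex remote for $(v,y,\{C\})$, we obtain
\[
p_y(v)\equiv\tfrac12\sum_{x\ni y}\rho_x\qquad\text{and}\qquad p_x(v)\equiv\rho_x\ \text{ for all }x\ni y\pmod 2.
\]
By~\eqref{eq:far}, $\rho_x=0$ for $x\in\delta(Q)$. Summing over $y\in Q$ gives $\pi_Q(v)=0$, a contradiction.
\end{proof}

An \emph{odd component at $v$} is a $K_v$-component $Q$ with $\pi_Q(v)=1$. It has more than one vertex, since if no edge at $y$ is in $K_v$, then $g_y$ vanishes along $D_v$ and $p_y(v)=0$. By Claim~\ref{clm:common}, an odd component at $v$ meets the image of every allowable cycle through $v$.

Using (L2), fix $c_1\geq c_0$ such that $\tau(K)\leq c_1$ whenever $K$ is a union of at most five sets $K(D)$ with $D$ of rank at most $r+1$. Put $c_2:=30c_1$.

\begin{claim}\label{clm:odd}
Let $C$ be an allowable cycle of index $i$, where $\tau([i-1])\geq c_2$ and $\tau([n]\setminus[i])\geq c_2$. Then there is an odd component at every core vertex $v$ of $C$.
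\end{claim}
\begin{proof}
Suppose not, and orient $C$. Single indices have $\tau\leq c_0$, so we can split $[n]\setminus[i]$ into consecutive intervals $I_0,\dots,I_4$, each with $\tau>5c_1$.

For a barrier $B$ and an index $j>i$, let $x(B,j)$ be the edge of $F_i$ inside the slot of $B$ owned by $j$. Its ends lie on $F_j$. Call $j$ \emph{exceptional} for $B$ if $E_j$ contains the point of one of the two special slots next to $B$. By (L1), the exceptional indices have $\tau\leq 2c_1$. For $w$ on $C$, let $M_B(w)$ be the set of $j\in I_1\cup I_2\cup I_3$ that are not exceptional for $B$ and satisfy
\[
g_{x(B,j)}(C[v,w])\not\equiv0\pmod 4.
\]

Move $w$ once around $C$, starting at $v$. Initially $M_B(w)$ is empty. After the full turn all these weights equal $2$, so $\tau(M_B(w))>3c_1$. Traversing one link increases $\tau(M_B(w))$ by at most $c_1$. Stop at the first $w$ for which $\tau(M_B(w))>c_1$ for some barrier $B$. Then $\tau(M_{B'}(w))\leq2c_1$ for every barrier $B'$.

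Let $e$ be the link just traversed. Some index $j$ that has just entered $M_B(w)$ is the index of an allowable cycle $C'$. Since $x(B,j)\in K(e)$, property (L2) and the last sentence of Lemma~\ref{lem:local} give a path $R$ of rank at most $c_0+2$ from $w$ to a core vertex $w'$ of $C'$. Let
\[
K:=K_v\cup K_w\cup K_{w'}\cup K(e)\cup K(R).
\]
As $\tau(K)\leq c_1$, there are fences $a<i$, $j_0\in I_0$, $j_1\in M_B(w)$, and $j_4\in I_4$ for $K$. The index $j$ is not a fence, so $j\neq j_1$.

Choose $t\in[3]$ such that $I_t$ contains neither $j$ nor $j_1$. Let $\sigma_1$ be the slot of $B$ owned by $j_1$. The owners of the barrier slots repeat $1,\dots,n$ cyclically. So in one of the two directions from $\sigma_1$, we reach a run of barrier slots owned by $I_t$ before any barrier slot owned by $j$. Let $B'$ be the barrier of this run; it is $B$ or a neighbour of $B$. Since $\tau(I_t)>5c_1$, some fence $j_2\in I_t$ is neither exceptional for $B'$ nor in $M_{B'}(w)$. Let $\sigma_2$ be its slot in $B'$.

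As $j$ is not exceptional for $B$, Lemma~\ref{lem:box} applies to the slots from $\sigma_1$ to $\sigma_2$. It gives a set $Q$ disjoint from $F_j$ such that $\delta(Q)\cap K=\emptyset$ and
\[
\delta(Q)\cap E(F_i)=\{x(B,j_1),\,x(B',j_2)\}.
\]
The set $Q$ is a union of $K_v$-components, none of them odd, so $\pi_Q(v)=0$ by~\eqref{eq:far}.

We evaluate~\eqref{eq:flux} on $C[v,w]$. For $x\in\delta(Q)\setminus E(F_i)$ we have $\rho_x^v(C)=\rho_x^w(C)=g_x(C)=0$. Using a vertex that is remote for both $v$ and $w$, we get $g_x(C[v,w])=0$. For $x=x(B,j_1)$, the weight $g_x(C[v,w])$ is even by~\eqref{eq:far}, and so it is $2$ modulo $4$. For $x=x(B',j_2)$, it is $0$ modulo $4$. Hence $\pi_Q(w)=1$.

Applying~\eqref{eq:flux} to $R$ now gives $\pi_Q(w')=1$. By Claim~\ref{clm:common}, $Q$ meets $\phi(C')=F_j$, a contradiction.
\end{proof}

\subsection{Pulling back a packing}
Partition $[n]$ into consecutive intervals $I_1,\dots,I_m$ with $c_2\leq\tau(I_t)\leq3c_2$ for all $t$. Let $I^*$ be the set of indices of allowable cycles that lie in $I_2\cup\dots\cup I_{m-1}$. Then $\tau(I^*)\geq\tau([n])-6c_2$ is not bounded, and Claim~\ref{clm:odd} applies to every index in $I^*$.

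\begin{claim}\label{clm:congestion}
For each vertex $v$ of $H$, let $I(v)$ be the set of indices in $I^*$ of allowable cycles through $v$. Either the members of $\cE[I(v)]$ have a common point, or $I(v)$ is contained in the union of two sets of the form $I_t\cup I_{t+1}$.
\end{claim}
\begin{proof}
An allowable cycle through a pocket contains the neighbours of that pocket. So we may assume that $v\in\core$ and $I(v)\neq\emptyset$. By Claim~\ref{clm:odd} there is an odd component $Q$ at $v$, and it meets $F_i$ for all $i\in I(v)$. Since $\tau(K_v)<c_2$, we can choose a fence for $K_v$ in each interval $I_t$. Apply Lemma~\ref{lem:fence} to these fences and $Q$.
\end{proof}

We can now finish the case $\nu=\nu^*$. By linear programming duality, there are non-negative vertex weights of total less than $k$ that give each allowable cycle weight at least $1$. Transfer the weight of each vertex to the point, or to each of the at most four intervals, given by Claim~\ref{clm:congestion}. At most $8k$ intervals receive weight at least $1/2$. Let $I$ consist of the indices of $I^*$ outside these intervals. For $i\in I$, the points of $E_i$ receive weight at least $1/2$ in total, so $\nu^*(\cE[I])<2k$. Since $\cE[I]\in\cK$, the number $\tau(\cE[I])$ is bounded. Thus $\tau(I^*)\leq c_0\tau(\cE[I])+24kc_2$ is bounded, a contradiction.

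So let $\nu=\nu_s$ with $s\geq 2$. By (L1), $\tau(\cE[I^*])$ is not bounded, and hence neither is $\nu_s(\cE[I^*])$. Choose $I\subseteq I^*$ of this size such that each point lies in at most $s$ members of $\cE[I]$. Then each vertex of $G$ lies in at most $s$ of the cycles $F_i$ with $i\in I$.

Give the links distinct powers of two as costs. For $i\in I$, let $C_i$ be the cheapest allowable cycle of index $i$. It remains to show that $I$ is spread over many intervals.

\begin{claim}\label{clm:trace}
For a bounded set $X\subseteq\core$, the number of distinct graphs $T_i:=C_i-\beta(X)$ with $i\in I$ is bounded in terms of $|X|$ and $s$.
\end{claim}
\begin{proof}
Each $T_i$ is a union of disjoint, possibly trivial, paths with ends in $X$. Group the indices according to the pairs of ends of these paths. There are boundedly many groups, so it suffices to show that $T_i$ is constant on each group with more than $s$ indices.

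For distinct $i,j$ in such a group, let $C_{ij}$ be the core cycle obtained from $C_j$ by replacing $T_j$ with $T_i$. For all $x\in E(G)$,
\begin{equation}\label{eq:exchange}
g_x(C_{ij})+g_x(C_{ji})=g_x(C_i)+g_x(C_j).
\end{equation}
Thus $\phi(C_{ij})\subseteq F_i\cup F_j$, and $g_x(T_i)=g_x(T_j)$ for $x\notin E(F_i\cup F_j)$. For $x\in E(F_i)$, it follows that $g_x(C_{ij})=g_x(T_i)-g_x(T_j)$ is the same for all $j\neq i$ in the group. So $U_i:=E(\phi(C_{ij}))\cap E(F_i)$ does not depend on $j$.

Since $\phi(C_{ij})$ is $2$-regular, a vertex incident with exactly one edge of $U_i$ would lie on $F_j$ for every $j$ in the group. This is impossible, so $U_i$ is empty or equals $E(F_i)$. We have $U_i\subseteq K(\core\setminus\beta(X))$, so $\tau(U_i)$ is bounded by (L2). On the other hand, $\tau(E(F_i))=\tau([n])$, because $F_i$ meets all of $F_1,\dots,F_n$. Hence $U_i=\emptyset$.

Now~\eqref{eq:exchange} gives $\phi(C_{ij})=F_j$ and $\phi(C_{ji})=F_i$. By the choice of $C_i$ and $C_j$, neither of $T_i,T_j$ is cheaper than the other. So $T_i=T_j$.
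\end{proof}

\begin{claim}\label{clm:multiplicity}
Each vertex of $H$ lies on a bounded number of the cycles $C_i$ with $i\in I$.
\end{claim}
\begin{proof}
Suppose that very many of them pass through a vertex $v$, which we may take to be in the core. Orient them. By Claims~\ref{clm:common} and~\ref{clm:odd}, no $s+1$ of them agree pairwise. By Ramsey's theorem we can therefore rename some of them as $C_1,\dots,C_t$, with $t$ large, so that for all $a<b$ the rays $C_a^+$ and $C_b^-$ share a vertex $u_{ab}\neq v$.

For a bounded set $X\subseteq\core$ containing $v$, let $T_b(X)$ be the union of the components of $C_b-\beta(X)-v$ that meet $C_b^-$. By Claim~\ref{clm:trace}, $T_b(X)$ takes boundedly many values as $b$ varies. The graph $T_b(X)\cup C_b^-$ is a path going backwards along $C_b$ from $v$, of rank at most $|X|+r+1$. Moreover,
\begin{equation}\label{eq:apart}
T_b(X)\text{ is disjoint from }C_b^+,
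\end{equation}
since otherwise $C_b$ would have bounded rank.

For each $a$, choose a set $X_a\subseteq\core$ of size at most $2r+3$ that contains $v$ and shields $C_a^+$. After passing to a subsequence, with $t$ still large, we may assume that for each $a$ the graph $T_b(X_a)$ is the same for all $b>a$. Then $u_{ab}$ lies in $T_b(X_a)=T_t(X_a)$. So all the vertices $u_{ab}$ lie on the longest of the paths $T_t(X_a)\cup C_t^-$, which has rank at most $3r+4$.

Shield this path by a set $X\subseteq\core$ of size at most $6r+9$ containing $v$. Since $t$ is large, $T_a(X)=T_b(X)$ for some $a<b$. But $u_{ab}$ lies in both $T_b(X)$ and $C_a^+$, contradicting~\eqref{eq:apart}.
\end{proof}

The allowable cycles with index in one interval $I_t$ are hit by at most $3c_2$ vertices. By Claim~\ref{clm:multiplicity}, each interval therefore contains boundedly many indices of $I$. As $|I|$ is not bounded, we can choose $k$ indices of $I$ with no two in the same interval or in consecutive intervals. By Claim~\ref{clm:congestion}, each vertex of $H$ lies on at most $\max\{2,s\}=s$ of the corresponding cycles $C_i$. Thus $\nu_s(H)\geq k$. This contradiction proves Theorem~\ref{thm:main}.\qed

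\section{Applications and discussion}\label{sec:applications}

\subsection{Deriving the universality theorem}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
If $\cK$ has no nonempty member, take $L=\emptyset$. Otherwise let $L$ be the set of positive elements of $A(\cK)$. Theorem~\ref{thm:main}, applied with all labels equal to $1$, shows that (i) implies (ii). Clearly (ii) implies (iii).

Given a nonempty $\cE\in\cK$, replace each edge $x_t$ of its host by a path of length $7^t$. The resulting graph is planar, and the length of each of its cycles is the code of the corresponding cycle of the host. So its $L$-cycles are precisely the subdivisions of $F_1,\dots,F_n$. The points have the same incidences with these cycles as in $\cE$, and every other vertex lies on at most two of them. Hence these cycles satisfy $\nu_s=\nu_s(\cE)$ for $s\geq2$, $\nu^*\leq\nu^*(\cE)$, and $\tau\geq\tau(\cE)/2$. This proves the last assertion of the theorem, and shows that (iii) implies (i).
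\end{proof}

The set $L$ obtained from $A(\cK)$ omits only $O(N^{\log_7 2})$ integers up to $N$. In contrast to the sets in~\cite{GHH}, it has density one.

\subsection{The congestion hierarchy}
Let $\cK_d$ be the class of hypergraphs in which a nonempty subfamily has a common point if and only if it has at most $d$ members. This class is hereditary, and it has members of every size $n$. Such a member satisfies $\tau=\lceil n/d\rceil$, $\nu_d=n$, and $\nu^*\geq n/d$, whereas $\nu_s\leq s$ for all $s<d$.

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Apply Theorem~\ref{thm:universal} to $\cK_{s+1}$.
\end{proof}

By Theorem~\ref{thm:main}, the cycles with value in $A(\cK_3)$ have the $1/3$-integral \EP{} property in all $\Z$-labelled graphs. They do not have the half-integral property. This disproves the conjecture of~\cite{GHKOY} in the form stated there.

\begin{proof}[Proof of Corollary~\ref{cor:fractional}]
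Apply Theorem~\ref{thm:universal} to $\bigcup_{d\geq1}\cK_d$, whose members satisfy $\tau\leq\nu^*+1$.
\end{proof}

\subsection{Bounding functions}
Bria\'nski, Davies, and Walczak~\cite{BDW} proved the following. If $f(1)=1$ and $f(n)\geq\binom{3n+1}{3}$ for all $n\geq2$, then there is a hereditary class of graphs in which the largest chromatic number of a graph with clique number $n$ is exactly $f(n)$.

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
We may assume that $g$ is non-decreasing. Write $R(\cdot,\cdot)$ for the Ramsey numbers, and take a class as above with $f$ finite and $f(n)>2g(R(3,n+2))$ for all $n\geq2$. For a graph $B$ in the class, form the hypergraph whose points are the stable sets of $B$, with one member for each vertex, consisting of the stable sets containing that vertex. Let $\cK$ consist of all subfamilies of these hypergraphs.

The subfamily indexed by $I\subseteq V(B)$ has $\tau=\chi(B[I])$. Its half-integral packings are the subsets of $I$ with no stable triple, so
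\[
\omega(B[I])\leq\nu_2<R(3,\omega(B[I])+1).
\]
Hence $\cK$ has the half-integral \EP{} property, and so do the $L$-cycles given by Theorem~\ref{thm:universal}. For $k\geq6$, choose $n\geq2$ with $R(3,n+1)\leq k<R(3,n+2)$. Some member of $\cK$ has $\nu_2<k$ and $\tau=f(n)>2g(k)$. The last assertion of Theorem~\ref{thm:universal} gives the required planar graph.
\end{proof}

\subsection{Open problems}
The cycles $F_i$ of a host meet pairwise, so the construction does not preserve integral packings.

\begin{problem}
Can the optimal bounding function grow arbitrarily fast for sets $L$ such that $L$-cycles have the integral \EP{} property?
\end{problem}

The valid integers are defined by conditions relating digits that are arbitrarily far apart. It would be interesting to know whether simpler sets behave better.

\begin{problem}
Suppose that a finite automaton recognises the expansions of the elements of $L$ in some base. If $L$-cycles have the fractional \EP{} property, must they have the half-integral one?
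\end{problem}

\end{document}
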